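\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\def\tmu{{\mu^{\times}}}
\def\htmu{{\widehat{\mu}^{\times}}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\eps{{\varepsilon}}
\def\cP{{\mathcal P}}
\def\xitm{{\xi_{{\bf t}, p}}}

\begin{document}

\title[Multiplicative exponents of Thue--Morse numbers]
{On the multiplicative exponents of $p$-adic Thue--Morse numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $p$ be a prime and $\xitm$ the $p$-adic number $\prod_{h \ge 0} (1 - p^{2^h})$.
Bugeaud proved that $|b \xitm - a|_p \gg |ab|^{-3/2}$ for all nonzero integers $a, b$,
that this is sharp up to the constant, and that the uniform multiplicative
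irrationality exponent of $\xitm$ equals $2$.
We give a short, self-contained proof of the whole theorem.
It makes no use of continued fractions. Its ingredients are a quadratic equation
over $\F_2 (z)$, linear algebra, and one numerical determinant of order three.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Fix a prime number $p$, and normalize the $p$-adic absolute value by $|p|_p = 1/p$.
For a $p$-adic number $\xi$, the quantity $|b \xi - a|_p$ can be small for integers
$a$ and $b$ of very different sizes. One may therefore compare it with the geometric
mean of $|a|$ and $|b|$ instead of their maximum. This leads to two exponents
studied by Bugeaud and Schleischitz \cite{BuSc}.

\begin{definition}\label{def:exp}
For an irrational $\xi$ in $\Q_p$, we write $\tmu (\xi)$ for the supremum of the $\mu$
such that infinitely many pairs of nonzero integers $a, b$ satisfy
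$|b \xi - a|_p \le |ab|^{-\mu/2}$. We write $\htmu (\xi)$ for the supremum of the $\mu$
such that, for all large real $Y$, some integers $a, b$ satisfy
\begin{equation}\label{eq:unif}
0 < |ab|^{1/2} \le Y, \quad |b \xi - a|_p \le Y^{-\mu}.
\end{equation}
These are the multiplicative irrationality exponent of $\xi$ and its uniform version.
\end{definition}

The usual irrationality exponent $\mu(\xi)$ only confines $\tmu(\xi)$ to the interval
$[\mu(\xi), 2 \mu(\xi)]$; see \cite{BuSc}. For the $p$-adic Thue--Morse number,
Bugeaud and Yao \cite{BuYao} showed that $\mu = 2$, and Bugeaud \cite{Bu23} then found
that $\tmu = 3$ and $\htmu = 2$. The aim of this note is to give a simpler proof of
the latter theorem, including its sharp form. None of the papers that we cite is
needed for the proof.

\section{The theorem on $p$-adic Thue--Morse numbers}\label{sec:2}

Let $t_0 = 1$ and $t_{2m} = t_m$, $t_{2m+1} = - t_m$ for $m \ge 0$. Put
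$$
T(z) = \sum_{m \ge 0} t_m z^m = \prod_{h \ge 0} (1 - z^{2^h}).
$$
The $p$-adic Thue--Morse number is the unit $\xitm = T(p)$ of $\Z_p$.

\begin{theorem}[Bugeaud \cite{Bu23}]\label{th:main}
We have
$$
\tmu(\xitm) = 3 \quad \hbox{and} \quad \htmu(\xitm) = 2.
$$
Moreover, for suitable $c_1, c_2 > 0$, the inequality
\begin{equation}\label{good}
|b \xitm - a|_p < c_1 |ab|^{-3/2}
\end{equation}
has solutions in nonzero integers with $|ab|$ arbitrarily large, and
\begin{equation}\label{notgood}
|s \xitm - r|_p > c_2 |rs|^{-3/2}
\end{equation}
holds for all nonzero integers $r, s$.
\end{theorem}

The only earlier proof known to us is the original one. It translates the problem into
one about the partial quotients of the rational numbers $p^{-m} \sum_{i < m} t_i p^i$,
and follows these partial quotients as $m$ varies. For $m = 2^k$ it appeals to a theorem
of Bugeaud and Han \cite{BuHan}, proved by expanding the partial products of $T$ as
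continued fractions and adapting the work of Badziahin and Zorin \cite{BaZo}.
For $m = 3 \cdot 2^k$ it requires a separate study of Pad\'e approximants,
based on six Hankel determinants of orders $7$ to $12$.

We stay in $\Z_p$, and we replace $T$ by
$$
G(z) = (1 - z) T(z) = 1 - 2z + 2z^3 - 2z^4 + \ldots
$$
The gain is that $G \equiv 1/G \pmod 4$. The nonvanishing results needed when
$|s| > |r|$ and when $|s| \le |r|$ thus reduce to the same statement over $\F_2$,
which has a proof of a few lines.
In Section \ref{sec:3} we show that every normal pair of indices in the Pad\'e table
of $G$ yields an inequality for $|s \xitm - r|_p$. The terms $1 - 2z$ of $G$ give
\eqref{good} in Section \ref{sec:4}. Normal pairs are supplied in Section \ref{sec:5},
and the theorem is deduced in Section \ref{sec:6}.

Several ideas are borrowed. The approximations of Section \ref{sec:4} are those of
\cite{Bu23}, as is the plan of controlling all precisions $p^{-m}$ through
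$m = 2^k$ and $m = 3 \cdot 2^k$. Pad\'e approximants were combined with Mahler
equations in \cite{AdRi,Bu11}, and $p$-adically in \cite{BuYao}. Normality and the
identity \eqref{eq:det} are classical; see \cite{Mah68}. The sources of the argument
modulo $2$ are given in Section \ref{sec:5}.

From now on $\xi = \xitm$. The letters $r, s$ always stand for nonzero integers, and
$$
H = |rs|, \quad M = |s \xi - r|_p^{-1}, \quad \cP = \{ p^{2^k} : k \ge 1 \}.
$$
The value $M = \infty$ is allowed for the moment. Constants in $\ll$, $\gg$ and $\asymp$
may depend on $p$, and on another parameter only if it appears as a subscript.

\section{A Diophantine inequality associated with a normal pair}\label{sec:3}

For $X = p^{2^k}$ in $\cP$, put $\pi_X = \prod_{0 \le h < k} (1 - p^{2^h})$.
Since $\xi = \pi_X (1 - X) T(X^2)$, we have
\begin{equation}\label{eq:basic}
(1 + X) \, \xi = \pi_X \, G(X^2), \qquad
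|\pi_X| = \frac{X}{p} \prod_{0 \le h < k} (1 - p^{-2^h}) \asymp X.
\end{equation}

\begin{definition}\label{def:normal}
A pair $(u, v)$ of positive integers is normal if $P = Q = 0$ is the only solution of
\begin{equation}\label{eq:pade}
Q G \equiv P \pmod{z^{u+v}}
\end{equation}
in polynomials $P, Q \in \Q[z]$ with $\deg P < u$ and $\deg Q < v$.
\end{definition}

\begin{proposition}\label{prop:transfer}
Let $(u, v)$ be normal and $n = u + v$. For all $X$ in $\cP$ and all $r, s$, we have
$$
\min \{ M, X^{2n} \} \ll_n |s| X^{2u+1} + |r| X^{2v+1}.
$$
\end{proposition}

\begin{proof}
The pairs $(P, Q)$ with $\deg P < u$ and $\deg Q < v$ form a vector space of
dimension $n$. The map $(P, Q) \mapsto QG - P$ from this space to $\Q[z]/(z^n)$ is
injective, hence surjective. Preimages of $z^u$ and of $- z^v G$ provide two solutions
$(P_1, Q_1)$, $(P_2, Q_2)$ of \eqref{eq:pade} such that $P_1$ is monic of degree $u$,
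$Q_2$ is monic of degree $v$, $\deg P_2 < u$, and $\deg Q_1 < v$.
Their determinant is monic of degree $n$ and divisible by $z^n$, so
\begin{equation}\label{eq:det}
P_1 Q_2 - P_2 Q_1 = z^n.
\end{equation}
Multiply the four polynomials by a common denominator of their coefficients.
As the determinant does not vanish at $z = X^2$, the integer
$$
\Delta = s \, \pi_X P(X^2) - r (1 + X) Q(X^2)
$$
is nonzero for at least one of the two solutions $(P, Q)$.
Now $QG - P$ lies in $z^n \Z[[z]]$, so \eqref{eq:basic} gives
$$
\Delta \equiv (1 + X) Q(X^2) (s \xi - r) \pmod{X^{2n} \Z_p}.
$$
Therefore $\min \{ M, X^{2n} \} \le |\Delta| \ll_n |s| X^{2u+1} + |r| X^{2v+1}$.
\end{proof}

\section{A family of very good approximations}\label{sec:4}

For $X$ in $\cP$, put
$$
a_X = \pi_X (1 - 2X^2), \quad b_X = 1 + X.
$$
The next statement contains \eqref{good}.

\begin{lemma}\label{lem:good}
We have $|a_X| \asymp X^3$, $b_X \asymp X$, and $|b_X \xi - a_X|_p = |2|_p \, X^{-6}$.
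Furthermore, $\gcd (a_X, b_X)$ divides $2$.
\end{lemma}

\begin{proof}
For $m \ge 1$, the coefficient $t_m - t_{m-1}$ of $z^m$ in $G$ is even. Hence
$G(z) - (1 - 2z)$ belongs to $2z^3 (1 + z \Z[[z]])$, and the first assertion
follows from \eqref{eq:basic}.
Next, $a_X \equiv - \pi_X \pmod{b_X}$, and every factor $1 - p^{2^h}$ of $\pi_X$
divides $X - 1$. So no odd prime divides both $a_X$ and $b_X$.
Finally, $4$ does not divide $1 + X$, because $X$ is a square.
\end{proof}

\section{Use of reduction modulo $2$}\label{sec:5}

\begin{proposition}\label{prop:normal}
Every pair of positive integers whose sum is a power of $2$ is normal.
So is the pair $(3, 9)$.
\end{proposition}

The first assertion takes the place of the result of \cite{BuHan} that the partial
products of $T(1/z)$ have only linear partial quotients. We reduce it to the oddness
of the Hankel determinants of the period-doubling sequence. This is due to Allouche,
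Peyri\`ere, Wen and Wen \cite{APWW}, and we reprove it by Liouville's argument.
The link between such statements and quadratic equations in characteristic $2$ goes
back to Baum and Sweet \cite{BaSw}; see also \cite{AHN}. Reduction modulo $2$ or $4$
was applied to the Hankel determinants of $T$ and related series by Han \cite{Han}.

\begin{proof}
Write $G = \sum g_m z^m$ and $1/G = \sum g^*_m z^m$; both series lie in $\Z[[z]]$.
A solution of \eqref{eq:pade} with $\deg P < u$ and $\deg Q < v$ is determined by $Q$,
and the coefficients of $z^u, \ldots, z^{u+v-1}$ in $QG$ vanish. It is also determined
by $P$, and the coefficients of $z^v, \ldots, z^{u+v-1}$ in $P/G$ vanish.
Thus $(u, v)$ is normal as soon as
\begin{equation}\label{eq:toep}
\begin{aligned}
& u \ge v \quad \hbox{and} \quad \det (g_{u+i-j})_{0 \le i, j < v} \ne 0, \quad \hbox{or} \\
& u < v \quad \hbox{and} \quad \det (g^*_{v+i-j})_{0 \le i, j < u} \ne 0.
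\end{aligned}
\end{equation}

For $m \ge 1$, let $d_m \in \F_2$ be the residue of $g_m / 2 = (t_m - t_{m-1})/2$.
From $G \equiv 1 \pmod 2$ we get $G^2 \equiv 1$, that is $1/G \equiv G$, modulo $4$.
So $g^*_m$ is even and $g^*_m / 2$ also has residue $d_m$.
The recursion for $(t_m)$ gives $d_{2m-1} = 1$ and $d_{2m} = d_m + 1$.
Consequently $d_m$ depends only on the $2$-adic valuation of $m$, and the series
$D = \sum_{m \ge 1} d_m z^m$ in $\F_2[[z]]$ satisfies
\begin{equation}\label{eq:quad}
D^2 + D = \frac{z}{1 + z}.
\end{equation}

Suppose that $n = u + v$ is a power of $2$, so that $d_{n-m} = d_m$ for $0 < m < n$,
and let $\ell = \min\{u, v\}$. In both cases of \eqref{eq:toep}, halving the entries
and reducing modulo $2$ produces the matrix
$$
(d_{n - \ell + i - j})_{0 \le i, j < \ell} = (d_{\ell + j - i})_{0 \le i, j < \ell}.
$$
Assume that it is singular. A linear relation between its rows gives a nonzero
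$B \in \F_2[z]$ of degree less than $\ell$ such that the coefficients of
$z^\ell, \ldots, z^{2\ell - 1}$ in $BD$ vanish. In other words,
$BD \equiv A \pmod{z^{2\ell}}$ with $\deg A < \ell$. By \eqref{eq:quad},
$$
(1 + z)(A^2 + AB) \equiv z B^2 \pmod{z^{2\ell}}.
$$
Both sides have degree less than $2\ell$, so they are equal, and the rational function
$f = A/B$ satisfies $f^2 + f = z/(1+z)$. This is impossible, since every pole of
$f^2 + f$ has even order. Hence $(u, v)$ is normal.

Lastly, the identity $(1 - z)/G(z) = (1 + z)/G(z^2)$ gives
$g^*_m = g^*_{m-1} + g^*_{\lfloor m/2 \rfloor}$ for $m \ge 1$. The numbers
$g^*_0, \ldots, g^*_{11}$ are therefore
$$
1, \ 2, \ 4, \ 6, \ 10, \ 14, \ 20, \ 26, \ 36, \ 46, \ 60, \ 74,
$$
and for $(u, v) = (3, 9)$ the determinant in \eqref{eq:toep} is
\[
\begin{vmatrix} 46 & 36 & 26 \\ 60 & 46 & 36 \\ 74 & 60 & 46 \end{vmatrix}
= -384 \ne 0. \qedhere
\]
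\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:6}

The upper bounds for both exponents come from a single inequality.

\begin{proposition}\label{prop:key}
Let $\eps > 0$. If $W \in \cP$ is large enough in terms of $p$ and $\eps$, then,
for all $r, s$,
$$
\min \{ M, W \}^2 \le H \, W^{1 + \eps}.
$$
\end{proposition}

\begin{proof}
Fix a power $n \ge 2$ of $2$ with $3/n < \eps$. For large $W$ we can write
$W = X^{2n}$ with $X$ in $\cP$. There is nothing to prove if $H \ge W$.
Otherwise $|r|, |s| \le H \le \sqrt{HW}$, so the real number $\theta$ defined by
$$
|s| X^{2 \theta} = |r| X^{2(n - \theta)} = \sqrt{HW}
$$
lies in $[0, n]$. Choose an integer $u$ with $1 \le u \le n-1$ and $|u - \theta| \le 1$.
The pair $(u, n-u)$ is normal by Proposition \ref{prop:normal}, and
Proposition \ref{prop:transfer} gives
$$
\min \{ M, W \} \ll_n X^3 \sqrt{HW}.
$$
Squaring proves the result, because $X^6 = W^{3/n}$.
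\end{proof}

Taking $\eps = 1/2$ and letting $W$ tend to infinity, we see that $M$ is always finite.
Thus $\xi$ is irrational.

\begin{proof}[Proof that $\htmu(\xi) = 2$]
Let $\mu > 2$ and choose $\eps > 0$ with $2/\mu < 1 - \eps$. For large $W$ in $\cP$,
a solution $(a, b) = (r, s)$ of \eqref{eq:unif} with $Y = W^{1/\mu}$ would have
$M \ge W$ and $H \le W^{2/\mu} < W^{1 - \eps}$. This contradicts
Proposition \ref{prop:key}, so $\htmu(\xi) \le 2$.

Conversely, let $Y > p$, and let $q$ be the power of $p$ with $Y^2/p < q \le Y^2$.
By the box principle there is an integer pair $(a, b) \ne (0, 0)$ with
$|a|, |b| \le Y$ and $|b \xi - a|_p \le 1/q < p Y^{-2}$. As $\xi$ is a unit and $Y < q$,
neither $a$ nor $b$ is zero. Hence $\htmu(\xi) \ge 2$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{th:main}]
Together, \eqref{good} and \eqref{notgood} imply $\tmu(\xi) = 3$. So we are left
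with \eqref{notgood}, that is, with $M \ll H^{3/2}$. Since $M$ is finite, we may
discard finitely many pairs $(r, s)$. We therefore assume that $H$ is large and
that $M \ge H^{3/2}$.

Let $W$ be the element of $\cP$ with $W \le H^{3/2} < W^2$.
Proposition \ref{prop:key}, applied to $W$ and to $W^2$, gives
\begin{equation}\label{eq:two}
W^2 \le H \, W^{1 + \eps}, \qquad H^3 \le H \, W^{2 + 2\eps},
\end{equation}
that is, $W^{1 - \eps} \le H \le W^{1 + \eps}$.
Take $\eps = 1/160$ and write $W = X^{16}$ with $X$ in $\cP$. Then $X$ is large and
$$
|r|, |s| \le H \le X^{16.1}, \qquad \min \{ M, X^{24} \} \ge X^{23.85}.
$$
Put $a = a_{X^4}$ and $b = b_{X^4}$. By Lemma \ref{lem:good},
$$
|a| \asymp X^{12}, \quad b \asymp X^4, \quad |b \xi - a|_p = |2|_p \, X^{-24}.
$$

We claim that $r/s = a/b$. If not, the integer
$sa - rb = b (s \xi - r) - s (b \xi - a)$ is a nonzero multiple of
$\min \{ M, X^{24} \}$, whence
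$$
X^{23.85} \ll |s| X^{12} + |r| X^4 \le |s| X^{12} + X^{20.1}.
$$
Thus $|s| \gg X^{11.85}$ and $|r| = H/|s| \ll X^{4.25}$.
Proposition \ref{prop:transfer} for the normal pair $(3, 9)$ now yields
$$
X^{23.85} \ll |s| X^7 + |r| X^{19} \ll X^{23.1} + X^{23.25},
$$
which is false for large $X$. The claim follows.

Since $\gcd(a, b)$ divides $2$, we have $(2r, 2s) = (\lambda a, \lambda b)$ for a
nonzero integer $\lambda$. Then $H \asymp \lambda^2 X^{16}$ and
\[
M = |\lambda|_p^{-1} X^{24} \le |\lambda| \, X^{24} \ll H^{3/2}. \qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:7}

The pair $(3, 9)$ is needed only for the sharp inequality \eqref{notgood}, and not for
the values of the exponents. Indeed, let $\kappa > 1$ and suppose that $M \ge H^\kappa$
for pairs with $H$ arbitrarily large. Choosing $W \le H^\kappa < W^2$, we obtain as in
\eqref{eq:two} that $H \ge W^{1 - \eps}$ and $H^{2\kappa - 1} \le W^{2 + 2\eps}$.
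As $\eps$ is arbitrary, $\kappa \le 3/2$.

The longer arguments of \cite{Bu23} and \cite{BuHan} also give results that are not part
of Theorem \ref{th:main} and that we do not recover. The first paper expresses $\tmu$
and $\htmu$ through partial quotients for arbitrary irrational $p$-adic integers.
The second has an explicit error term where Proposition \ref{prop:key} has $W^\eps$.

\end{document}
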